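\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tU}{\widetilde{\mathcal U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The planar Ericksen--Leslie system]{A short proof of global existence
for the planar Ericksen--Leslie system with time-dependent boundary data}
\author{Claude}
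\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang, Zhang and Zhou constructed global weak solutions, with finitely many
singular times, of the two-dimensional simplified Ericksen--Leslie system with
time-dependent Dirichlet data for the director. We give a short proof of their
theorem by a contraction in space-time $L^4$. It needs no approximation of the
data, local energy inequality, pressure estimate or $\varepsilon$-regularity
theorem. For data in a closed hemisphere, an inequality for the Hopf
differential replaces the blow-up analysis. Global strong solutions and optimal
boundary controls follow. We also show that the interior smoothness in the
theorem must be understood in the space variables: smoothness in time fails for
some admissible boundary data, and holds when the data are smooth in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

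Let $\Omega\subset\R^2$ be a bounded smooth domain and $0<T<\infty$. Write
$\Gamma=\partial\Omega$, $Q_T=\Omega\times(0,T)$ and
$\Gamma_T=\Gamma\times(0,T)$. Lin's simplified Ericksen--Leslie model
\cite{Lin} describes a nematic liquid crystal by a velocity $u:Q_T\to\R^2$, a
pressure $P$ and a director $d:Q_T\to\Sp$ satisfying
\begin{equation}\label{EL}
\begin{cases}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=-\dv(\nabla d\odot\nabla d),\\
\dv u=0,\\
\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d.
\end{cases}
\end{equation}
Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and the
physical constants are set to $1$ as in \cite{LWZZ}. The boundary and initial
conditions are
\begin{equation}\label{BC}
(u,d)=(0,h)\ \text{ on }\Gamma_T,\qquad (u,d)|_{t=0}=(u_0,d_0).
\end{equation}
As usual, $\bH$ and $\bV$ are the closures in $L^2$ and $H^1_0$ of the
divergence-free test fields, and $\Sp_+=\{y\in\Sp:y^3\ge0\}$.

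For time-independent $h$, Lin--Lin--Wang \cite{LLW} found a global weak solution
with finitely many singular times; see also Hong \cite{Hong}. This extended
Struwe's theorem \cite{Struwe} on the harmonic map flow. The main theorem of
Liu--Wang--Zhang--Zhou \cite[Theorem 2.1]{LWZZ} allows $h$ to depend on time.
They went on to exclude singularities for data in $\Sp_+$, to obtain global
strong solutions, and to solve a boundary control problem modelled on
Cavaterra--Rocca--Wu \cite{CRW}.

The proofs in \cite{LLW,LWZZ} start from classical solutions with smoothed data.
To pass to the limit they need interior and boundary $\varepsilon$-regularity,
local energy inequalities, an estimate of the pressure, and a lower bound for the
life span. The hemisphere case then needs a blow-up analysis. The local energy
method is also used by Brze\'zniak--Deugou\'e--Razafimandimby \cite{BDR}, who
treat Neumann data and external forces.

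We replace these steps by the following three. Only linear theory and classical
inequalities are quoted.
\begin{itemize}
\item[(i)] We solve the problem directly for finite-energy data, by a
contraction on a small ball of $(u,\nabla d)$ in space-time $L^4$. Regularity
comes from one scalar integral inequality for $\|(u,\nabla d)(t)\|_{L^4}$.
\item[(ii)] The solution continues while this space-time norm is finite. The
global energy inequality keeps it finite unless $\nabla d$ concentrates, and
each concentration costs a fixed amount of energy. Since no approximation is
involved, no lower bound for the life span is needed.
\item[(iii)] In stereographic coordinates, the nonlinear term of the harmonic
map equation is bounded pointwise by the Hopf differential. This gives
$\|d\|_{H^2}\le C(1+\|\Delta d+|\nabla d|^2d\|_{L^2})$ for maps into $\Sp_+$ of
bounded energy.
\end{itemize}

Several ideas here are borrowed. Step (i) follows Kato's method \cite{Kato},
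which Wang \cite{Wang} applied to \eqref{EL} in the whole space for small data,
with a modified nonlinearity. Li--Titi--Xin \cite{LTX} proved uniqueness by
measuring differences one derivative below the energy, as we do. The $L^4$
continuation criterion is in \cite{LLW,LLZ}, and the localized Ladyzhenskaya
inequality is Struwe's. The closest precedent for (iii) is the rigidity theorem
of Lei--Li--Zhang \cite{LLZ}, for maps on $\R^2$ with $\inf d^3>0$, proved by
concentration-compactness. The Hopf differential is a classical tool for
Dirichlet problems \cite{Lemaire} and for approximate harmonic maps \cite{WWZ}.

One assertion of \cite{LWZZ} needs correction. The solution is said there to be
$C^\infty$ in the interior, away from the singular times. We prove this in the
space variables for all admissible $h$, and in all variables when $h$ is smooth
in time. Without such a condition it is false, as an example in
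Section~\ref{time} shows.

Section~\ref{weak} proves the main theorem and its hemisphere version.
Sections~\ref{strong} and~\ref{control} derive the strong solutions and the
optimal controls. We do not revisit the Lipschitz dependence in the strong norm
or the adjoint system, which are also discussed in \cite{LWZZ}.

\section{Existence of weak solutions}\label{weak}

We assume throughout that
\begin{equation}\label{data}
\begin{gathered}
h,\ \partial_th\in L^2(0,T;H^{3/2}(\Gamma)),\qquad |h|=1,\\
(u_0,d_0)\in\bH\times H^1(\Omega,\Sp),\qquad d_0|_\Gamma=h(0).
\end{gathered}
\end{equation}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For a pair $Z=(u,d)$ put
\begin{gather*}
U=DZ=(u,\nabla d),\qquad E=\|U\|_2^2,\qquad \tau=\Delta d+|\nabla d|^2d,\\
N(Z)=(F,G)=\big(u\otimes u+\nabla d\odot\nabla d,\ \
|\nabla d|^2d-u\cdot\nabla d\big).
\end{gather*}
A \emph{weak solution} is a weakly continuous pair
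\[
u\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV),\qquad
d\in L^\infty(0,T;H^1(\Omega,\Sp))
\]
that satisfies \eqref{BC} and, in $\mathcal D'(0,T)$,
\begin{equation}\label{wk}
\frac d{dt}\int_\Omega u\cdot\varphi=\int_\Omega u\cdot\Delta\varphi+F:\nabla\varphi,
\qquad
\frac d{dt}\int_\Omega d\cdot\psi=\int_\Omega d\cdot\Delta\psi+G\cdot\psi
\end{equation}
for all $\varphi,\psi\in C_0^\infty(\Omega)$ with $\dv\varphi=0$. The pressure is
recovered from de Rham's theorem. We write $C^\infty_x$ for the functions whose
spatial derivatives of all orders are jointly continuous in $(x,t)$.

\begin{theorem}\label{main}
Assume \eqref{data}. There are a weak solution $(u,d)$ and times
$0<T_1<\dots<T_L\le T$, $L\ge0$, such that, with
$I=(0,T]\setminus\{T_1,\dots,T_L\}$,
\[
(u,d)\in C^\infty_x(\Omega\times I)\cap
C^{\alpha,\alpha/2}_{\rm loc}(\overline\Omega\times I)
\qquad\text{for all }0<\alpha<1.
\]
With $\varepsilon_1=1/6$, each $T_i$ satisfies
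\begin{equation}\label{conc}
\limsup_{t\uparrow T_i}\ \max_{x\in\overline\Omega}
\int_{\Omega\cap B_r(x)}|\nabla d(t)|^2\ge\varepsilon_1^2\qquad\text{for all }r>0.
\end{equation}
Moreover $1+\varepsilon_1^2L\le e^{\kappa(T)}(1+E(0))$, where
\begin{equation}\label{kappa}
\kappa(t)=C_\Omega\int_0^t\big(\|\partial_th\|_{H^{3/2}(\Gamma)}
+\|\partial_th\|_{H^{3/2}(\Gamma)}^2\big)\,ds.
\end{equation}
\end{theorem}

\begin{remark}
For given $\Omega$, $T$ and $h$, the bound on $L$ depends only on the initial
energy. Condition \eqref{conc} implies the one in \cite{LWZZ}, where $|u|^2$ is
added to the integrand. Section~\ref{time} settles when $C_x^\infty$ can be
replaced by $C^\infty$; it is not used in the other proofs.
\end{remark}

\begin{theorem}\label{hemi}
If in addition $d_0$ and $h$ take values in $\Sp_+$, then $L=0$, the director
takes values in $\Sp_+$, and $d\in L^2(0,T;H^2)$. No other weak solution has
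$d\in L^2(0,T;H^2)$. For some $r_0>0$,
\[
\sup_{(x,t)\in\overline\Omega\times[0,T]}\int_{\Omega\cap B_{r_0}(x)}|U(t)|^2<\varepsilon_1^2.
\]
\end{theorem}

\subsection{Linear estimates}
Set $h(t)=h(T)$ for $t>T$, and let $g(t)$ be the harmonic extension of $h(t)$.
Then $\|\partial_tg\|_{H^2}\le C\|\partial_th\|_{H^{3/2}}$, so
$g\in C^{1/2}([0,\infty);H^2)$. Let $\PP$ be the Helmholtz projection, $A$ the
Stokes operator and $e^{t\Delta}$ the Dirichlet heat semigroup. Define
\[
S(t)=(e^{-tA},e^{t\Delta}),\qquad
K(t)(F,G)=(-e^{-tA}\PP\dv F,\ e^{t\Delta}G).
\]
Given an initial time $a$ and data $(u(a),d(a))$, put
\begin{gather*}
\K N(t)=\int_a^tK(t-s)N(s)\,ds,\qquad Z_a(t)=\big(e^{-(t-a)A}u(a),\ \ell(t)\big),\\
\ell(t)=g(t)+e^{(t-a)\Delta}(d-g)(a)-\int_a^te^{(t-s)\Delta}\partial_tg\,ds.
\end{gather*}
Thus $\ell$ solves the heat equation with data $d(a)$ and $h$. On
$Q=\Omega\times(a,b)$ the energy space is
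\[
\W=\big(C([a,b];\bH)\cap L^2(a,b;\bV)\big)\times
\big(C([a,b];H^1)\cap L^2(a,b;H^2)\big).
\]
By Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$, the map $D$ is
bounded from $\W$ to $L^4(Q)$. We use two standard facts.

\smallskip\noindent\textbf{(L1)} \cite{LM,Temam}.
Let $u(a)\in\bH$, $(d-g)(a)\in H_0^1$ and $N=(F,G)\in L^2(Q)$. The linear problem
\[
\partial_tu+Au=-\PP\dv F,\qquad\partial_td-\Delta d=G,\qquad d|_\Gamma=h
\]
has the unique weak solution $Z_a+\K N$. It lies in $\W$, with
$\partial_tu\in L^2(a,b;\bV')$ and $\partial_td\in L^2(Q)$. The map
$\K:L^2(Q)\to\W$ is bounded.

\smallskip\noindent\textbf{(L2)} \cite{G81,G85,GM,Seeley}.
Let $1<p<\infty$, and let $\Lambda$ be $A$ on $L^p_\sigma$ or the Dirichlet
operator $-\Delta$ on $L^p$. Then $\Lambda$ is invertible, $e^{-t\Lambda}$ is a
bounded analytic semigroup, and
$\operatorname{dom}\Lambda^\beta\hookrightarrow H^{2\beta,p}$ for
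$0\le\beta\le1$. Moreover $\operatorname{dom}(-\Delta)^{1/2}=W_0^{1,p}$, and
$A^{-1/2}\PP\dv$ is bounded on $L^p$.

\smallskip
Analyticity gives $\|\Lambda^\beta e^{-t\Lambda}\|\le Ct^{-\beta}$ and
$\|(e^{-t\Lambda}-1)\Lambda^{-\gamma}\|\le Ct^\gamma$ for $\beta\ge0$ and
$0\le\gamma\le1$. With Sobolev's inequality we get, for $1<p\le q<\infty$,
\begin{equation}\label{pq}
\|DK(t)N\|_q\le Ct^{-\frac12-\frac1p+\frac1q}\|N\|_p,\qquad
\|e^{t\Delta}G\|_q\le Ct^{-\frac1p+\frac1q}\|G\|_p.
\end{equation}
With H\"older's inequality we get, for $\beta,\gamma\ge0$ and
$\beta+\gamma<1-\frac1r$,
\begin{equation}\label{hold}
f\in L^r(a,b;L^p)\ \Longrightarrow\
\int_a^te^{-(t-s)\Lambda}f\,ds\in C^\gamma([a,b];\operatorname{dom}\Lambda^\beta).
\end{equation}
Finally, by the Hardy--Littlewood--Sobolev inequality, convolution with
$t_+^{\theta-1}$ maps $L^r(\R)$ to $L^p(\R)$ when $1<r<p<\infty$ and
$\frac1r-\frac1p=\theta$. Apply it to \eqref{pq}, twice with $\theta=\frac14$ and
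once with $\theta=\frac12$. For $Z'=(u',d')=\K N$ this gives
\begin{equation}\label{str}
\|DZ'\|_{L^4(Q)}\le C\|N\|_{L^2(Q)},\qquad
\|DZ'\|_{L^2(Q)}+\|d'\|_{L^4(Q)}\le C\|N\|_{L^{4/3}(Q)},
\end{equation}
with $C$ independent of $a$ and $b$.

A weak solution on $[a,b]$ that lies in $\W$ will be called a
\emph{$\W$-solution}. Since $|d|=1$ gives $|N(Z)|\le C|U|^2$, (L1) shows that a
weak solution with $U\in L^4(Q)$ is a $\W$-solution and satisfies
\begin{equation}\label{duh}
Z=Z_a+\K N(Z).
\end{equation}

\subsection{Regularity of weak solutions}

\begin{lemma}\label{gron}
Let $4\le p<\infty$. Suppose that $0\le y\in L^4(a,b)$, $0\le y_0\in L^p(a,b)$ and
\[
y(t)\le y_0(t)+C_0\int_a^t(t-s)^{-3/4}y(s)^2\,ds.
\]
Then $\|y\|_{L^p}\le C\|y_0\|_{L^p}$, where $C$ depends only on $p$, $C_0$ and a
bound for $\|y\|_{L^4}$.
\end{lemma}

\begin{proof}
For an interval $J$ let
$\mathcal T_Jz(t)=C_0\int_{J\cap(a,t)}(t-s)^{-3/4}yz\,ds$. By the H\"older and
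Hardy--Littlewood--Sobolev inequalities, this positive operator has norm at most
$C\|y\|_{L^4(J)}$ on $L^4$ and on $L^p$. Cut $(a,b)$ into a controlled number of
intervals $J$ on which both norms are at most $\frac12$. Suppose that $y\in L^p$
on the union $J'$ of the intervals preceding $J$. On $J$ we have
$y\le y_1+\mathcal T_Jy$, where $y_1=y_0+\mathcal T_{J'}y\in L^p$. Iterating, and
using $\mathcal T_J^ny\to0$ in $L^4$, we find
$y\le\sum_{n\ge0}\mathcal T_J^ny_1$. Hence $\|y\|_{L^p(J)}\le2\|y_1\|_{L^p}$, and
induction over the intervals ends the proof.
\end{proof}

\begin{theorem}\label{reg}
A $\W$-solution on $[a,b]$ belongs to $C_x^\infty(\Omega\times(a,b))$ and to
$C^{\alpha,\alpha/2}_{\rm loc}(\overline\Omega\times(a,b])$ for all $0<\alpha<1$.
\end{theorem}

\begin{proof}
\emph{Step 1: integrability.} Since $U(t)\in H^1$ for almost every $t$, we may
move $a$ slightly to the right and assume that $U(a)\in H^1$. Then
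$DZ_a\in L^p(a,b;L^q)$ for all finite $p,q\ge2$. Indeed, $\nabla g$ and the terms
containing the initial data are bounded in $L^q$. The remaining term is at most
$C\int_a^t(t-s)^{-1/2}\|\partial_tg\|_q\,ds$, which is in every $L^p(a,b)$ by
Young's inequality. Put $y(t)=\|U(t)\|_4$. By \eqref{duh} and \eqref{pq},
\begin{equation}\label{scal}
\|U(t)\|_q\le\|DZ_a(t)\|_q+C\int_a^t(t-s)^{-1+\frac1q}y(s)^2\,ds.
\end{equation}
Taking $q=4$, Lemma~\ref{gron} gives $y\in L^p(a,b)$ for all $p<\infty$. Then
\eqref{scal} with general $q$ shows that $U$ and $N(Z)$ lie in $L^p(Q)$ for all
$p<\infty$.

\emph{Step 2: H\"older continuity.} Use \eqref{hold} with
$f=A^{-1/2}\PP\dv F$ and $r=p$, and apply $A^{1/2}$ to the result. Use it also
with $f=G-\partial_tg$ and $r=2$. The terms containing the initial data are
smooth for $t>a$. Thus
\[
u,\ d-g\in C^\gamma_{\rm loc}((a,b];H^{2\beta,p})
\qquad\text{whenever }\beta+\gamma<\tfrac12-\tfrac1p.
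\]
For large $p$, Sobolev's embedding puts these functions in
$C^0_tC^\alpha_x\cap C^{\alpha/2}_tC^0_x$, up to $\Gamma$. The same is true of
$g\in C^{1/2}_tH^2_x$.

\emph{Step 3: interior smoothness.} This is Serrin's iteration \cite{Serrin}.
With $\omega=\curl u$,
\begin{equation}\label{vort}
(\partial_t-\Delta)d=G,\qquad(\partial_t-\Delta)\omega=-\curl\dv F,\qquad
\Delta u=\nabla^\perp\omega.
\end{equation}
Let $\mathcal X=\bigcap_{p<\infty}L^p_{\rm loc}(Q)$. Suppose that
$\nabla^jU\in\mathcal X$ for $j\le k$, as is true for $k=0$. Then
$\nabla^j(F,G)\in\mathcal X$ for $j\le k$. The interior Calder\'on--Zygmund
estimates for the three equations give, in turn, $\nabla^{k+2}d$,
$\nabla^k\omega$ and $\nabla^{k+1}u$ in $\mathcal X$. So all spatial derivatives
of $U$ lie in $\mathcal X$. By \eqref{vort}, so do $\partial_t\nabla^kd$ and
$\partial_t\nabla^k\omega$. Hence $d,\omega\in C_x^\infty$. As $u$ is continuous,
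the last equation in \eqref{vort} gives $u\in C_x^\infty$.
\end{proof}

\subsection{Existence of short time solutions}

\begin{lemma}\label{max}
Let $(u,d)\in\W$. Let $m\in C([a,b];L^2)\cap L^2(a,b;H^1)$ satisfy
$\partial_tm\in L^2(a,b;L^{4/3})$ and
\[
|\partial_tm+u\cdot\nabla m-\Delta m|\le2|\nabla d|^2|m|.
\]
If $m\le0$ at $t=a$ and on $\Gamma\times(a,b)$, then $m\le0$ in $Q$.
\end{lemma}

\begin{proof}
Test with $m_+$. The transport term vanishes, and
\[
\tfrac12\tfrac d{dt}\|m_+\|_2^2+\|\nabla m_+\|_2^2\le2\|\nabla d\|_4^2\|m_+\|_4^2
\le\|\nabla m_+\|_2^2+C\|\nabla d\|_4^4\|m_+\|_2^2.
\]
Gronwall's inequality gives $m_+=0$.
\end{proof}

\begin{theorem}\label{loc}
Let $u(a)\in\bH$ and $d(a)\in H^1(\Omega,\Sp)$ with $d(a)|_\Gamma=h(a)$. There is
a $\W$-solution with these data on $[a,b]$ for some $b>a$. On any interval there
is at most one.
\end{theorem}

\begin{proof}
Let $\eta(y)=y/\max\{1,|y|^2\}$, a bounded Lipschitz map of $\R^3$. Define
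$N_\eta$ by replacing $|\nabla d|^2d$ with $|\nabla d|^2\eta(d)$ in $N$. Then
$|N_\eta(Z)|\le C|U|^2$ and
\begin{equation}\label{lip}
|N_\eta(Z_1)-N_\eta(Z_2)|\le C(|U_1|+|U_2|)|U_1-U_2|+C|U_1|^2|d_1-d_2|.
\end{equation}
Let $\mathcal B$ be the set of pairs $Z=(u,d)\in L^4(Q,\R^2\times\R^3)$ with
$\|DZ\|_{L^4(Q)}\le\delta$. By Fatou's lemma it is complete for the metric
\[
\rho(Z_1,Z_2)=\|U_1-U_2\|_{L^2(Q)}+\|d_1-d_2\|_{L^4(Q)}.
\]
Put $\mathcal M(Z)=Z_a+\K N_\eta(Z)$. By \eqref{str}, \eqref{lip} and H\"older's
inequality, on $\mathcal B$ we have
\begin{align*}
\|D\mathcal M(Z)\|_{L^4(Q)}&\le\|DZ_a\|_{L^4(Q)}+C\delta^2,\\
\rho(\mathcal M(Z_1),\mathcal M(Z_2))&\le C(\delta+\delta^2)\rho(Z_1,Z_2).
\end{align*}
Fix $\delta$ with $C(\delta+\delta^2)\le\frac12$. Then take $b$ so close to $a$
that $\|DZ_a\|_{L^4(Q)}\le\delta/2$. Now $\mathcal M$ is a contraction of
$\mathcal B$, and its fixed point lies in $\W$ by (L1).

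It remains to remove $\eta$. The function $m=|d|^2-1$ has the regularity required
in Lemma~\ref{max}, since $d\in C([a,b];L^4)$, $\nabla d\in L^4(Q)$ and
$\partial_td\in L^2(Q)$. It vanishes on the parabolic boundary, and
\[
\partial_tm+u\cdot\nabla m-\Delta m=2|\nabla d|^2(d\cdot\eta(d)-1)
=2|\nabla d|^2\min\{m,0\}.
\]
The lemma, applied to $\pm m$, gives $|d|=1$. Hence $\eta(d)=d$.

Two $\W$-solutions that agree at some time are both fixed points in $\mathcal B$
on a short interval starting there. Uniqueness follows by continuity in time.
\end{proof}

\subsection{A priori estimates}
For $d\in H^2(\Omega,\Sp)$ we have $d\cdot\Delta d=-|\nabla d|^2$. Therefore
\begin{equation}\label{orth}
\tau\cdot d=0,\qquad\tau\cdot\Delta d=|\tau|^2,\qquad
|\Delta d|^2=|\tau|^2+|\nabla d|^4.
\end{equation}

\begin{lemma}\label{energy}
Along a $\W$-solution the following quantity is nonincreasing:
\begin{equation}\label{mono}
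e^{-\kappa(t)}(1+E(t))+\int_a^te^{-\kappa}\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Since $g$ is harmonic, $\|\nabla d\|_2^2=\|\nabla(d-g)\|_2^2+\|\nabla g\|_2^2$.
By (L1) we may compute
\begin{align*}
\tfrac12\tfrac d{dt}\|u\|_2^2&=-\|\nabla u\|_2^2-\int_\Omega(u\cdot\nabla d)\cdot\Delta d,\\
\tfrac12\tfrac d{dt}\|\nabla(d-g)\|_2^2&=-\int_\Omega(\partial_td-\partial_tg)\cdot\Delta d.
\end{align*}
Add these, and use $\partial_td+u\cdot\nabla d=\tau$ and \eqref{orth}:
\[
E'+2\|\nabla u\|_2^2+2\|\tau\|_2^2
=2\int_\Omega\partial_tg\cdot(\tau-|\nabla d|^2d)+2\int_\Omega\nabla g:\nabla\partial_tg.
\]
The right side is at most
\[
\|\tau\|_2^2+\|\partial_tg\|_2^2+2\|\partial_tg\|_\infty E+2\|\nabla\partial_tg\|_2E^{1/2}
\le\|\tau\|_2^2+\kappa'(1+E),
\]
for a suitable constant $C_\Omega$ in \eqref{kappa}.
\end{proof}

In the next lemma and in Lemma~\ref{hopf}, $d\in H^2(\Omega,\Sp)$ is a single map
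and $g$ is the harmonic extension of its trace. Constants may depend on $\Omega$
and on bounds for $\|\nabla d\|_2$ and $\|g\|_{H^2}$.

\begin{lemma}\label{small}
If $\int_{\Omega\cap B_r(x)}|\nabla d|^2\le\varepsilon_1^2$ for all
$x\in\overline\Omega$, then $\|\nabla d\|_4^4\le\|\tau\|_2^2+C_r$.
\end{lemma}

\begin{proof}
We keep track of the leading constants so that $\varepsilon_1$ is absolute. For
$f\in W^{1,1}(\Omega)$,
\[
\|f\|_2\le\tfrac12\big(\|\nabla f\|_1+\|f\|_{L^1(\Gamma)}\big)
\le\|\nabla f\|_1+C\|f\|_1.
\]
The first inequality is Gagliardo's, for the extension of $f$ by zero. The second
is the divergence theorem for $|f|n$, where $n$ extends the normal and $|n|\le1$.
Choose finitely many smooth $\chi_j\ge0$, supported in balls $B_r(x_j)$ with
$x_j\in\overline\Omega$, such that $\sum\chi_j^2=1$ on $\overline\Omega$. Taking
$f=\chi_j|\nabla d|^2$ gives
$\|f\|_2\le2\varepsilon_1\|\chi_j\nabla^2d\|_2+C_r$. Square and sum:
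\[
\|\nabla d\|_4^4\le8\varepsilon_1^2\|\nabla^2d\|_2^2+C_r.
\]
For $w=d-g\in H^2\cap H_0^1$, the standard integration by parts
\cite[\S3.1]{Grisvard} gives
$\|\nabla^2w\|_2^2\le\|\Delta w\|_2^2+C\int_\Gamma|\nabla w|^2$. The boundary
integral is at most $\epsilon\|\nabla^2w\|_2^2+C_\epsilon$ for any $\epsilon>0$.
Hence $\|\nabla^2d\|_2^2\le2\|\Delta d\|_2^2+C$. By \eqref{orth},
\[
\|\nabla d\|_4^4\le16\varepsilon_1^2\big(\|\tau\|_2^2+\|\nabla d\|_4^4\big)+C_r,
\]
and $16\varepsilon_1^2<\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem~\ref{loc} there is a maximal interval $[0,T_1)$ on whose compact
subintervals we have a $\W$-solution. Suppose that $T_1<\infty$. By
Lemma~\ref{energy}, $E$ is bounded and has a limit $E(T_1^-)$, and $\nabla u$ and
$\tau$ lie in $L^2(Q_{T_1})$. In particular $u\in L^4(Q_{T_1})$.

\emph{Concentration.} If also $\nabla d\in L^4(Q_{T_1})$, then \eqref{duh} and
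(L1) would extend the solution to $[0,T_1]$, and Theorem~\ref{loc} would extend
it further. Hence
\begin{equation}\label{crit}
\int_0^{T_1}\|\nabla d\|_4^4\,dt=\infty.
\end{equation}
If \eqref{conc} failed at $T_1$ for some $r$, Lemma~\ref{small} would apply at
almost every time near $T_1$ and contradict \eqref{crit}. So \eqref{conc} holds.

\emph{Restarting.} Since $\|N(Z)\|_1\le CE$, the right sides of \eqref{wk} are
bounded in time. Thus $(u,d)(t)$ has a weak limit $(u,d)(T_1)$ in
$\bH\times H^1$ as $t\uparrow T_1$. By Rellich's theorem and continuity of the
trace, $|d(T_1)|=1$ and $d(T_1)|_\Gamma=h(T_1)$. We restart from these data. The
joined pair is weakly continuous, so it satisfies \eqref{wk} across $T_1$.

\emph{Loss of energy.} By \eqref{conc} there are $t_n\uparrow T_1$ and balls
$B_n$ of radius $1/n$ with
$\int_{\Omega\cap B_n}|\nabla d(t_n)|^2\ge\varepsilon_1^2-1/n$. On the other hand
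$\int_{\Omega\cap B_n}|\nabla d(T_1)|^2\to0$. Weak convergence therefore gives
\[
E(T_1^-)-E(T_1)=\lim_{n\to\infty}\|U(t_n)-U(T_1)\|_2^2\ge\varepsilon_1^2.
\]

Repeat the construction to obtain $T_1<T_2<\cdots$. The quantity \eqref{mono},
with $a=0$, is nonincreasing between these times and drops by at least
$e^{-\kappa(T_i)}\varepsilon_1^2$ at $T_i$. Consequently
\begin{equation}\label{global}
1+E(t)+\int_0^t\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\,ds
+\varepsilon_1^2\,\#\{i:T_i\le t\}\le e^{\kappa(t)}(1+E(0)).
\end{equation}
As $\kappa$ is bounded, there are only finitely many restarts, and the solution
exists for all $t\ge0$. On $[0,T]$, \eqref{global} shows that it lies in the
required spaces and gives the bound on $L$. Theorem~\ref{reg} gives its
regularity. \qed

\subsection{Proof of Theorem \ref{hemi}}
We need a substitute for Lemma~\ref{small} that assumes no smallness.

\begin{lemma}\label{hopf}
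If $d\in H^2(\Omega,\Sp_+)$, then
$\|\nabla d\|_4^2+\|d\|_{H^2}\le C(1+\|\tau\|_2)$.
\end{lemma}

\begin{proof}
Put $Y=1+\|d\|_{H^2}$, so that $\|\nabla d\|_4^2\le CY$ by \eqref{orth}. Identify
$\R^2$ with $\mathbb C$ and let $\partial=\frac12(\partial_1-i\partial_2)$. The
Hopf differential $\Phi=\partial d\cdot\partial d$ satisfies
\begin{equation}\label{dbar}
\bar\partial\Phi=\tfrac12\Delta d\cdot\partial d=\tfrac12\tau\cdot\partial d.
\end{equation}

\emph{Step 1: $\Phi$ controls $d$.} Let $z=\Pi(d)=(d^1+id^2)/(1+d^3)$ be the
stereographic coordinate. Then $|z|\le1$, and the conformal factor is
$\sigma=2/(1+|z|^2)\ge1$. In this coordinate,
\[
|\tau|=\sigma\Big|\Delta z-\frac{8\bar z}{1+|z|^2}\,\partial z\,\bar\partial z\Big|,
\qquad|\Phi|=\sigma^2|\partial z|\,|\bar\partial z|.
\]
Hence $|\Delta z|\le|\tau|+4|\Phi|$. The chain rule and the Gagliardo--Nirenberg
inequality $\|\nabla z\|_4^2\le C\|z\|_\infty\|z\|_{H^2}$ give
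$Y\le C(1+\|z\|_{H^2})$. The trace of $z$ is bounded in $H^{3/2}(\Gamma)$, so
elliptic regularity yields
\begin{equation}\label{Y}
Y\le C(1+\|\tau\|_2+\|\Phi\|_2).
\end{equation}

\emph{Step 2: $\tau$ controls $\Phi$.} Let $X:\overline\Omega\to\mathbb C$ be a
smooth vector field tangent to $\Gamma$. Write $\partial_X$ for the derivative
along $X$, so that $2X\partial=\partial_X-i\partial_{iX}$. Set
\[
f=4X^2\Phi+2i\,\partial_Xg\cdot\partial_{iX}d\in W^{1,4/3}(\Omega).
\]
Then $\im f=-2\,\partial_X(d-g)\cdot\partial_{iX}d$ vanishes on $\Gamma$. The
second term of $f$ is a product of $H^1$ functions, with $W^{1,4/3}$ norm at most
$CY$. By \eqref{dbar},
\[
\|f\|_{4/3}+\|\bar\partial f\|_{4/3}\le C(\|\tau\|_2Y^{1/2}+Y).
\]
Since $\Delta\im f=4\im\partial(\bar\partial f)$, the $W^{1,4/3}$ estimate for the
Dirichlet problem gives $\|\nabla\im f\|_{4/3}\le C\|\bar\partial f\|_{4/3}$. The
identity $\bar\partial\re f=\bar\partial f-i\bar\partial\im f$ gives the same
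bound for $\re f$. By the embedding $W^{1,4/3}\subset L^4$,
\[
\|X^2\Phi\|_4\le C(\|\tau\|_2Y^{1/2}+Y).
\]
Let $\varrho$ be a smooth function that is positive in $\Omega$, with
$\varrho=0$ and $\nabla\varrho\ne0$ on $\Gamma$. The fields $X=\varrho$ and
$X=\nabla^\perp\varrho$ are tangent to $\Gamma$ and have no common zero. So the
last bound holds for $\|\Phi\|_4$ itself.

Finally $\|\Phi\|_2\le\|\Phi\|_1^{1/3}\|\Phi\|_4^{2/3}$ and $\|\Phi\|_1\le C$.
Thus \eqref{Y} becomes
\[
Y\le C\big(1+\|\tau\|_2+\|\tau\|_2^{2/3}Y^{1/3}+Y^{2/3}\big),
\]
and Young's inequality gives $Y\le C(1+\|\tau\|_2)$.
\end{proof}

Now take the solution of Theorem~\ref{main}. Lemma~\ref{max} with $m=-d^3$ shows
that $d^3\ge0$ on $[0,T_1)$. Lemma~\ref{hopf} and \eqref{global} then rule out
\eqref{crit}. So $T_1=\infty$, we have a $\W$-solution on $[0,T]$, and
\begin{equation}\label{L4}
\|Z\|_\W+\|U\|_{L^4(Q_T)}\le
C\big(\Omega,T,E(0),\|(h,\partial_th)\|_{L^2_tH^{3/2}_x}\big).
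\end{equation}
Any weak solution with $d\in L^2(0,T;H^2)$ has $U\in L^4(Q_T)$, so it equals this
one by Theorem~\ref{loc}. The set $\{U(t):0\le t\le T\}$ is compact in $L^2$.
Hence the functions $|U(t)|^2$ are uniformly integrable, which gives $r_0$. \qed

\section{Global strong solution}\label{strong}

Let $\U$ be the Banach space of $h\in H^{5/2,5/4}(\Gamma_T)$ with
$\partial_th\in L^2(0,T;H^{3/2}(\Gamma))$. The following is
\cite[Theorem 3.1]{LWZZ}.

\begin{theorem}\label{str-thm}
In Theorem~\ref{hemi}, assume also that $u_0\in\bV$, $d_0\in H^2$ and $h\in\U$.
Then $u\in C([0,T];\bV)$, $d\in C([0,T];H^2)$, and
\[
\sup_{[0,T]}\big(\|u\|_{H^1}^2+\|d\|_{H^2}^2\big)
+\int_0^T\big(\|u\|_{H^2}^2+\|d\|_{H^3}^2\big)\,dt\le C,
\]
where $C$ depends only on $\Omega$, $T$ and bounds for $\|u_0\|_{H^1}$,
$\|d_0\|_{H^2}$ and $\|h\|_\U$.
\end{theorem}

\begin{proof}
All bounds below have this dependence. We use the linear estimate
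\cite[Vol.~II, Ch.~4]{LM} for the heat equation with compatible data:
\begin{equation}\label{lift}
\|\ell\|_{L^2_tH^3_x}+\|\partial_t\ell\|_{L^2_tH^1_x}+\|\ell\|_{C_tH^2_x}
\le C\big(\|d_0\|_{H^2}+\|h\|_{H^{5/2,5/4}}\big).
\end{equation}
Also $e^{-tA}u_0$ is bounded in $C_t\bV\cap H^1_tL^2_x$. So the term
$\|DZ_a(t)\|_4$ in \eqref{scal}, with $a=0$, is bounded. By \eqref{L4} and
Lemma~\ref{gron}, $y$ is bounded in $L^{10}(0,T)$. Since
$t^{-3/4}\in L^{5/4}(0,T)$, \eqref{scal} then gives
\begin{equation}\label{inf4}
\|U\|_{L^\infty_tL^4_x}+\|N(Z)\|_{L^\infty_tL^2_x}\le C.
\end{equation}

\emph{Time derivatives.} Write $N=N(Z)$ and
$\delta_\epsilon f(t)=f(t+\epsilon)-f(t)$. On $(0,T-\epsilon)$, \eqref{duh} gives
\[
\delta_\epsilon Z=\delta_\epsilon(e^{-tA}u_0,\ell)+S(t)\big[\K N(\epsilon)\big]
+\K\delta_\epsilon N.
\]
By \eqref{inf4}, $\|\K N(\epsilon)\|_{\bV'\times L^2}\le C\epsilon$. Moreover $S$
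maps $\bV'\times L^2$ boundedly into $L^2_t(L^2\times H^1)$. So the first two
terms are $O(\epsilon)$ in that space. Let
$m=\|\delta_\epsilon u\|_2+\|\delta_\epsilon d\|_{H^1}$. By \eqref{lip} and
\eqref{inf4}, $\|\delta_\epsilon N\|_{4/3}\le Cm$. Hence \eqref{pq} gives
\[
m(t)\le m_0(t)+C\int_0^t(t-s)^{-3/4}m(s)\,ds,\qquad\|m_0\|_{L^2}\le C\epsilon.
\]
Multiply by $e^{-\lambda t}$ with $\lambda$ large and apply Young's inequality.
This yields $\|m\|_{L^2}\le C\epsilon$. Thus $\partial_tu$ is bounded in
$L^2_tL^2_x$ and $\partial_td$ in $L^2_tH^1_x$.

\emph{Space derivatives.} At almost every time $Au=-\partial_tu-\PP\dv F$ and
$\Delta d=\partial_td-G$. For $p\in\{\frac43,2\}$, elliptic regularity gives
\[
\|U\|_{W^{2,p}}\le C\Big(1+\|\partial_tu\|_2+\|\partial_td\|_{H^1}
+\|h\|_{H^{5/2}}+\big\||U||\nabla U|+|U|^3\big\|_p\Big).
\]
For $p=\frac43$ the right side is in $L^2(0,T)$, by \eqref{L4} and \eqref{inf4}.
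Hence $U\in L^2_t(W^{1,4}\cap L^\infty)$. For $p=2$ the last term is at most
$\|U\|_4\|\nabla U\|_4+\|U\|_4^2\|U\|_\infty$, which is now in $L^2(0,T)$. So $U$
is bounded in $L^2_tH^2_x\cap H^1_tL^2_x\hookrightarrow C_tH^1_x$.
\end{proof}

\section{Optimal boundary control}\label{control}

Fix $(u_0,d_0)\in\bV\times H^2(\Omega,\Sp_+)$. Following \cite{LWZZ}, let $\tU$
be the set of $\Sp_+$-valued $h\in\U$ with $h(0)=d_0|_\Gamma$, and let
$\tU_M=\{h\in\tU:\|\Pi(h)\|_\U\le M\}$. Denote by $\mathcal S(h)=(u,d)$ the
solution in Theorem~\ref{str-thm}. Given weights $\beta_i\ge0$ and square
integrable targets, the cost is defined by
\begin{align*}
2\mathcal C(h)={}&\beta_1\|u-u_Q\|_{L^2(Q_T)}^2+\beta_2\|d-d_Q\|_{L^2(Q_T)}^2
+\beta_3\|u(T)-u_\Omega\|_2^2\\
&+\beta_4\|d(T)-d_\Omega\|_2^2+\beta_5\|h-e_3\|_{L^2(\Gamma_T)}^2.
\end{align*}
For $\xi\in\U$ with $\xi(0)=0$, let $\ell_\xi$ solve the heat equation with
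boundary value $\xi$ and initial value $0$. The system \eqref{EL} linearized at
$Z=\mathcal S(h)$, with boundary value $(0,\xi)$ and zero initial value, reads
\begin{equation}\label{lin}
(v,\phi)=(0,\ell_\xi)+\K\big(N'(Z)(v,\phi)\big).
\end{equation}
Put $\Y=C([0,T];L^4\times W^{1,4})$.

\begin{theorem}\label{ctrl}
\textup{(a)} Equation \eqref{lin} has a unique solution $\mathcal L_h\xi\in\Y$,
and $\|\mathcal L_h\xi\|_\W\le C\|\xi\|_\U$. For $h,\hat h$ in a bounded subset
of $\tU$,
\[
\|\mathcal S(\hat h)-\mathcal S(h)-\mathcal L_h(\hat h-h)\|_\W\le C\|\hat h-h\|_\U^2.
\]
\textup{(b)} If $\tU_M\ne\emptyset$, then $\mathcal C$ attains its minimum on $\tU_M$.

\noindent\textup{(c)} Let $h$ be a minimizer and $h_*\in\tU_M$. Put
$h_s=\Pi^{-1}((1-s)\Pi(h)+s\Pi(h_*))$, $\xi=\frac d{ds}h_s|_{s=0}$ and
$(v,\phi)=\mathcal L_h\xi$. Then
\begin{multline*}
\int_{Q_T}\big[\beta_1(u-u_Q)\cdot v+\beta_2(d-d_Q)\cdot\phi\big]
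+\beta_5\int_{\Gamma_T}(h-e_3)\cdot\xi\\
+\int_\Omega\big[\beta_3(u(T)-u_\Omega)\cdot v(T)
+\beta_4(d(T)-d_\Omega)\cdot\phi(T)\big]\ge0.
\end{multline*}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{str-thm}, $\mathcal S$ maps bounded sets to bounded sets of
$\Y$. Since $W^{1,4}\subset L^\infty$, $N$ is a continuous polynomial map from
$L^4\times W^{1,4}$ to $L^2$. Weight the suprema in time by $e^{-\lambda t}$.
Then $\K:L^\infty_tL^2_x\to\Y$ has norm at most $C\lambda^{-1/4}$, by
\eqref{pq}. For large $\lambda$ it follows that $1-\K N'(Z)$ is invertible on
$\Y$. With $\hat Z=\mathcal S(\hat h)$, it also follows from \eqref{duh} and
\eqref{lift} that
\begin{equation}\label{Ylip}
\|\hat Z-Z\|_\Y\le C\|\ell_{\hat h-h}\|_{C_tW^{1,4}_x}\le C\|\hat h-h\|_\U.
\end{equation}
The remainder $R=\hat Z-Z-\mathcal L_h(\hat h-h)$ satisfies $R=\K(N'(Z)R+R_1)$,
where $\|R_1\|_{L^\infty_tL^2_x}\le C\|\hat Z-Z\|_\Y^2$. This proves both
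estimates in $\Y$, and (L1) transfers them to $\W$.

(b) We use that $\U$ is a Banach algebra on which composition with a smooth
function is bounded on bounded sets. This follows from Moser's inequality in $x$
and the chain rule in $t$, because $\U\subset C^{1/2}_tH^{3/2}_x$ and the latter
space multiplies $L^2_tH^{3/2}_x\cap H^{1/4}_tL^2_x$ into itself. Let $h_n$ be a
minimizing sequence. Along a subsequence, $\Pi(h_n)$ converges weakly in $\U$,
and uniformly, to $\Pi(h)$ for some $h\in\tU_M$. The functions $\ell_{h_n-h}$ tend
to $0$ uniformly by the maximum principle, and they are bounded in $C_tH^2_x$.
So they tend to $0$ in $C_tW^{1,4}_x$. By \eqref{Ylip},
$\mathcal C(h_n)\to\mathcal C(h)$.

(c) For $0\le s\le1$ we have $h_s\in\tU_M$. By Taylor's formula,
$h_s=h+s\xi+O(s^2)$ in $\U$. By (a),
$\mathcal S(h_s)=\mathcal S(h)+s(v,\phi)+O(s^2)$ in $\W$. The inequality says
that the right derivative of $\mathcal C(h_s)$ at $s=0$ is nonnegative.
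\end{proof}

If $\xi\cdot h=0$, then $\exp_h\xi=h+\xi+O(\|\xi\|_\U^2)$ in $\U$, and
$\phi\cdot d=0$ by Lemma~\ref{max} applied to $\pm\phi\cdot d$. So (a) contains
the Fr\'echet differentiability of $\mathcal S$ in the sense of \cite[\S4]{LWZZ}.

\section{Smoothness in time}\label{time}

Time regularity of an incompressible flow is not a local property, as Serrin
\cite{Serrin} observed. Here it is limited by that of $h$.

\begin{proposition}\label{smooth}
If $h\in C^\infty((a,b);H^{3/2}(\Gamma))$, then every $\W$-solution on $[a,b]$
belongs to $C^\infty(\Omega\times(a,b))$.
\end{proposition}

\begin{proof}
We use the parameter trick \cite{Angenent}. Choose $a<t_0<t_0+\epsilon<b$ with
$U(t_0)\in H^1$. Put $\mathbb E=L^4_\sigma\times W^{1,4}_0$, $W=(u,d-g)$ and
\[
\widetilde N(t,W)=N\big(W+(0,g(t))\big)-(0,\partial_tg(t)).
\]
This is a smooth map from $(a,b)\times\mathbb E$ to $L^2$. By \eqref{duh},
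\eqref{pq} and Step 1 of the proof of Theorem~\ref{reg}, $W$ is continuous on
$[t_0,b)$ with values in $\mathbb E$. For $\lambda$ near $1$, the function
$W_\lambda(t)=W(t_0+\lambda t)$ solves
\[
W_\lambda(t)=S(\lambda t)W(t_0)+\lambda\int_0^tK(\lambda(t-s))
\widetilde N(t_0+\lambda s,W_\lambda(s))\,ds
\]
in $C([0,\epsilon];\mathbb E)$. By analyticity, the $\lambda$-derivatives of
$S(\lambda t)$ and $K(\lambda t)$ obey the same bounds as $S(t)$ and $K(t)$. So
the right side is smooth in $(\lambda,W_\lambda)$. Its derivative in $W_\lambda$
is a contraction for an exponentially weighted norm. By the implicit function
theorem $\lambda\mapsto W_\lambda$ is smooth, and therefore
$W\in C^\infty((a,b);\mathbb E)$. All pure time derivatives and all pure space
derivatives of $(u,d)$ are now locally in $L^2$, which implies smoothness.
\end{proof}

\begin{proposition}\label{counter}
There are data as in Theorem~\ref{hemi} for which $u\notin C^\infty(Q_T)$.
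\end{proposition}

\begin{proof}
Let $\Omega$ be the unit disc, and shift the time interval to $[-1,1]$. For a
small $\delta>0$ take $u_0=0$, $d_0=(\cos\delta x_1,\sin\delta x_1,0)$ and
\[
h=(\cos\theta_h,\sin\theta_h,0),\qquad\theta_h=\delta x_1+\delta^2t_+.
\]
By uniqueness, the solution is stationary for $t\le0$. Lemma~\ref{max} applied to
$\pm d^3$ gives $d^3=0$. So $d=(\cos\theta,\sin\theta,0)$ with
$\theta=\delta x_1+\vartheta$, where $\vartheta=0$ for $t\le0$ and
$\vartheta=\delta^2t_+$ on $\Gamma$. The equations become
\[
\partial_t\vartheta-\Delta\vartheta=R,\qquad
\partial_tu+Au=\PP(-\delta\,\Delta\vartheta\,e_1+f),
\]
with $R=-u\cdot\nabla\theta$ and
$f=-\Delta\vartheta\,\nabla\vartheta-u\cdot\nabla u$. For $t>0$ the energy
identity is
\[
\tfrac12\tfrac d{dt}\|(u,\nabla\vartheta)\|_2^2+\|(\nabla u,\Delta\vartheta)\|_2^2
=\delta^2\int_\Omega\Delta\vartheta.
\]
It gives
$\|(u,\nabla\vartheta)(t)\|_2^2+\int_0^t\|(\nabla u,\Delta\vartheta)\|_2^2\le C\delta^4t$,
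and hence
\[
\int_0^t\big(\|f\|_1+\delta\|R\|_1\big)\,ds\le C\delta^4t^{3/2}.
\]
Here and below $C$ is independent of $\delta$.

Write $\hat u=\int_0^1e^{-\lambda t}u\,dt$, and similarly for the other
functions. Let $\lambda\to\infty$, and put $\mu=\sqrt\lambda$ and $r=|x|$. Then
$\|\hat f\|_1+\delta\|\hat R\|_1\le C\delta^4\lambda^{-3/2}$. Up to exponentially
small errors, $(\lambda-\Delta)\hat\vartheta=\hat R$ and
$\hat\vartheta|_\Gamma=\delta^2\lambda^{-2}$. The Dirichlet resolvent satisfies
$\|\Delta(\lambda-\Delta)^{-1}\|_{L^1\to L^1}\le2$. So for large $\lambda$,
\begin{equation}\label{layer}
\Big\|\Delta\hat\vartheta-\frac{\delta^2}\lambda\,\frac{I_0(\mu r)}{I_0(\mu)}\Big\|_1
\le C\delta^3\lambda^{-3/2}.
\end{equation}
Here $I_n$ is the modified Bessel function. We recall that $I_0'=I_1$, and that
$I_n(s)$ and $I_n'(s)$ are asymptotic to $e^s/\sqrt{2\pi s}$.

Let $\chi(r)$ be smooth, equal to $0$ for $r\le\frac14$ and to $1$ for
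$r\ge\frac12$. Define
\[
k(r)=\frac{I_1(\mu r)}{I_1(\mu)},\qquad
\Psi(r)=\frac12\Big(\frac1r-r\Big)+\frac{k(r)-r}{k'(1)-1},\qquad
\psi=\chi(r)\Psi(r)\frac{x_2}r.
\]
Then $\Psi(1)=\Psi'(1)=0$, and $|\Psi'|\le C$ on $[\frac14,1]$. So
$w=(-\partial_2\psi,\partial_1\psi)$ lies in $\bV$, and $|w|\le C$. For
$r\ge\frac12$, $(\lambda-\Delta)\psi$ is a combination of $x_2$ and $x_2/r^2$,
which have single-valued harmonic conjugates. Hence
$(\lambda-\Delta)w=\nabla q+\varphi$, where $q$ is smooth, $\varphi$ is supported
in $\{r\le\frac12\}$, and $\|\varphi\|_\infty$ grows at most polynomially in
$\lambda$.

Test the velocity equation with $e^{-\lambda t}w$, use \eqref{layer}, and
integrate by parts in $x_2$:
\begin{align*}
\int_\Omega\hat u\cdot\varphi
&=\delta\int_\Omega\Delta\hat\vartheta\,\partial_2\psi+\int_\Omega\hat f\cdot w+O(e^{-\lambda})\\
&=-\frac{\pi\delta^3\mu}\lambda\int_0^1\frac{I_1(\mu r)}{I_0(\mu)}\chi\Psi\,r\,dr
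+O(\delta^4\lambda^{-3/2}).
\end{align*}
Substitute $r=1-s/\mu$. Then $\mu\Psi\to s-1+e^{-s}$ and
$I_1(\mu r)/I_0(\mu)\to e^{-s}$. On the support of $\chi$ these are dominated by
$Cs$ and $Ce^{-s}$. Since $\int_0^\infty e^{-s}(s-1+e^{-s})\,ds=\frac12$, we obtain
\[
\int_\Omega\hat u\cdot\varphi=-\delta^3\lambda^{-3/2}\Big(\frac\pi2+O(\delta)+o(1)\Big).
\]
If $u$ were smooth in the interior, it would vanish to infinite order at $t=0$,
uniformly on $\{r\le\frac12\}$. The left side would then decay faster than every
power of $\lambda$. For small $\delta$ this is a contradiction.
\end{proof}

The solution in this example is the only one with $d\in L^2_tH^2_x$. It is
therefore also the solution constructed in \cite{LWZZ}, and the $C^\infty$
assertions in Theorems 2.1 and 2.3 there must be read as $C^\infty_x$.

\end{document}
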